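\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\crep}{\text{c-rep}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lem}[theorem]{Lemma}

\title{A Short Route from Representativity to Bubble Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bubble tangle of large order certifies that a knot has no diagram of small treewidth. Lunel and de Mesmay proved that a knot or spatial graph lying on a surface with compression-representativity $r$ has a bubble tangle of order $2r/3$. We give a short proof of this theorem, which moreover yields order $r$. It rests on an explicit description of a bubble tangle and on the fact that a sphere of weight less than $2r$ meets the surface only in separating curves. The same description gives a short proof of the duality between bubble tangles and spherewidth for knots and links, and shows that for general spatial graphs this duality requires a change in the definitions.
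\end{abstract}

\section{Introduction}

A \textbf{knot} is usually handed to an algorithm as a \textbf{diagram}, a plane graph with crossing information, and many invariants become easy to compute when this graph has small \textbf{treewidth}. De Mesmay, Purcell, Schleimer and Sedgwick~\cite{MPSS} showed that some knots have no such diagram. Lunel and de Mesmay~\cite{LM} then explained this phenomenon in the language of the tangles of Robertson and Seymour~\cite{RS}. A diagram of small treewidth gives a tree-like sweep of space by spheres meeting the knot few times, and the least possible number of intersections is the \textbf{spherewidth} $sw$. A \textbf{bubble tangle} rules out such a sweep by choosing a small side for every sphere with few intersections.

Their lower bounds come from one theorem~\cite[Theorem~1.2]{LM}: a graph on a surface has a bubble tangle of order $2/3$ of its \textbf{compression-representativity}, the least number of times it meets the boundary of a compression disk. This theorem has since been applied, with the same constant, to split links~\cite{LMS} and to knots in fractals~\cite{E}.

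\subparagraph*{Our results.} Our main purpose is to give a simpler proof of that theorem. The proof also removes the factor $2/3$.

\begin{theorem}\label{T:rep}
Let $G$ be a knot or spatial graph embedded on a closed surface $\Sigma\subset\Sp^3$ of positive genus. Then $G$ has a bubble tangle of order $k$ for every $k\le\crep(G,\Sigma)$, and hence for every $k\le \crep(G)$.
\end{theorem}

The first step of the proof also leads to the duality theorem~\cite[Theorem~1.1]{LM} for links.

\begin{theorem}\label{T:dual}
A knot or link $G$ has a bubble tangle of order $k$ if and only if $k\le sw(G)$.
\end{theorem}

In~\cite{LM} the duality is stated for all spatial graphs. With the definitions given there, it fails for every graph of negative Euler characteristic (Proposition~\ref{P:theta}). We give a version for graphs with unthickened vertices in Remark~\ref{R:graphs}, and do not pursue the duality for thickened ones. Theorem~\ref{T:rep} is not affected.

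\begin{corollary}\label{C:torus}
For coprime $p,q\ge2$, the torus knot $T_{p,q}$ has spherewidth at least $\min(p,q)$.
\end{corollary}

\subparagraph*{Related work and proof techniques.} The crux of Theorem~\ref{T:rep} is that two balls containing no genus of $\Sigma$ cannot acquire any when they are glued along a disk. Pardon~\cite[Lemmas~2.3 and~2.7]{P} proves such a statement by following homology through a generic family of spheres that meet $\Sigma$ in contractible curves. This gives the constant $1/2$. To reach $2/3$, Lunel and de Mesmay first isotope the balls so that they meet $\Sigma$ in disks. They then glue them gradually, fill in the holes of the intermediate surfaces, and count two curves with fractional weights in an auxiliary graph~\cite[Section~4]{LM}.

We keep the gradual gluing of these two papers, but ask only that the intermediate curves be \emph{separating}. This suffices to keep the genus at zero. It also holds for spheres twice as heavy, because a non-separating curve never occurs alone. The use of two innermost curves to gain a factor of two is due to Ozawa~\cite[proof of Theorem~1.2]{O}; see also~\cite{BO}. The reduction to disks, the filling and the fractional count all disappear, and no generic family is needed.

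Our criterion for the existence of a bubble tangle is akin to the weak duality theorem of Diestel and Oum~\cite[Theorem~3.1]{DO}, and replaces~\cite[Lemma~3.5]{LM}. The latter uses Zorn's lemma, partial sphere decompositions and braid-equivalence, whereas we write the tangle down. Our proofs take only definitions from~\cite{LM}.

\subparagraph*{Organization of this paper.} Section~\ref{S:prelim} contains the definitions, and Section~\ref{S:dual} the criterion and Theorem~\ref{T:dual}. Theorem~\ref{T:rep} is proved in Section~\ref{S:rep}, which depends only on Lemma~\ref{L:core} and Proposition~\ref{P:crit}. Section~\ref{S:ex} treats torus knots and the counterexample.

\section{Preliminaries}\label{S:prelim}

We follow the conventions of~\cite{LM}. All objects and maps are piecewise-linear (PL). We freely use collars, regular neighborhoods and general position~\cite{RoS}, and Alexander's theorem that a sphere in $\Sp^3$ bounds two balls.

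\subparagraph*{Low-dimensional topology.} Balls are closed, and $B^c$ is the ball $\overline{\Sp^3\sm B}$. Throughout, $G$ is a nonempty link or finite spatial graph. A link has no vertices. The edges of a graph are arcs and its vertices are \textbf{thickened}: into balls in general, and into disks of $\Sigma$ when $G$ is embedded on a surface $\Sigma$. The \textbf{weight} $w(X)$ of a curve or surface $X$ is the number of components of $X\cap G$. A surface transverse to $G$ has a product neighborhood in which $G$ is a product.

A \textbf{double bubble} consists of three disks with disjoint interiors and a common boundary circle. It cuts $\Sp^3$ into three balls. It is \textbf{transverse} to $G$ if its three spheres are, and if the common circle avoids the vertices. The circle then avoids all of $G$, since an edge cannot cross the three spheres at one point.

Let $\Sigma\subset\Sp^3$ be a closed connected surface of positive genus, necessarily orientable. A simple closed curve on $\Sigma$ is \textbf{essential} if it bounds no disk in $\Sigma$. It is \textbf{compressible} if it is essential and bounds a disk in $\Sp^3$ whose interior avoids $\Sigma$. For $G\subset\Sigma$, the \textbf{compression-representativity} $\crep(G,\Sigma)$ is the least weight of a compressible curve, and $\crep(G)$ is the supremum of this integer over all $\Sigma$. A compact surface is \textbf{planar} if all its components have genus zero.

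\subparagraph*{Spherewidth.} Sweeps are encoded by maps to trees.

\begin{defn}\label{D:sd}
A \textbf{sphere decomposition} of $G$ is a map $f$ from $\Sp^3$ to a trivalent tree with at least one edge, with the following fibers: over a leaf, a point outside $G$; over any other vertex, a double bubble transverse to $G$; elsewhere, a sphere meeting the edges of $G$ in finitely many points.
\end{defn}

The \textbf{width} of $f$ is the largest weight of a fiber of the last kind, and the \textbf{spherewidth} $sw(G)$ is the least width of a sphere decomposition.

\subparagraph*{Bubble tangles.} A ball $B$ with boundary transverse to $G$ is \textbf{$G$-trivial} if it avoids $G$, or if $B\sm G$ is homeomorphic to a round ball with a diameter or a radius removed. Given a real number $k$, we call $B$ \textbf{light} if $\partial B$ is transverse to $G$ and $w(\partial B)<k$.

\begin{defn}
A \textbf{bubble tangle of order $k$} is a family $\T$ of balls such that:
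\begin{enumerate}[label=(T\arabic*),nosep]
\item $w(\partial B)<k$ for all $B\in\T$;
\item if $B$ is light, exactly one of $B$ and $B^c$ lies in $\T$;
\item no double bubble transverse to $G$ has its three balls in $\T$;
\item all light $G$-trivial balls lie in $\T$.
\end{enumerate}
\end{defn}

Let $B$ be a $G$-trivial ball that meets $G$. Polar coordinates in the round ball identify $B\sm G$ with $F\times[0,1)$, where $F=\partial B\sm G$ is an open disk or annulus. In particular, $\partial B\cap G$ has one or two components, and they are contractible. For a compact subsurface $F_0\subset F$ and $0<t<1$, we call the closure of $B\sm(F_0\times[0,t])$ a \textbf{core} of $B$. Its boundary is $\partial B$ with $F_0$ pushed inwards. So a core is a ball containing $B\cap G$, whose boundary has weight $w(\partial B)$.

\begin{lem}\label{L:core}
Every neighborhood of $B\cap G$ contains a core, and $B\cap G$ is contractible.
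\end{lem}

\begin{proof}
The complement in $B$ of an open neighborhood is compact, so it lies in the relative interior of some $F_0\times[0,t]$. Choosing a neighborhood that retracts onto $B\cap G$ shows that $B\cap G$ is a retract of a ball.
\end{proof}

\section{Constructible balls and duality}\label{S:dual}

In this section we characterize the existence of a bubble tangle and deduce Theorem~\ref{T:dual}. Fix $k$. If $B_1,B_2,B_3$ are the balls of a double bubble transverse to $G$, we call $B_1\cup B_2=B_3^c$ the \textbf{merge} of $B_1$ and $B_2$. The \textbf{constructible} balls are defined recursively: a light ball is constructible if it is $G$-trivial or the merge of two constructible balls.

\begin{proposition}\label{P:crit}
A link or spatial graph $G$ has a bubble tangle of order $k$ if and only if no two complementary balls are both constructible.
\end{proposition}

\begin{proof}
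By (T2) and (T3), a bubble tangle contains every light merge of two of its balls. By (T4) it therefore contains all constructible balls, and by (T2) no two of them are complementary.

For the converse, the idea is to choose the side containing a base point whenever the choice is not forced. Since a sphere could pass through that point, we use a germ of a curve instead. In a linear chart, let $p(t)=(t,t^2,t^3)$, and call a ball \textbf{marked} if its interior contains $p(t)$ for all small $t>0$. The curve meets a plane at most three times, and hence a PL sphere finitely often. So exactly one side of each sphere is marked. Set
\[
\T=\{B : B\text{ is constructible}\}\cup\{B : B\text{ is light and marked, and }B^c\text{ is not constructible}\}.
\]
Axioms (T1) and (T4) are clear. Let $B$ be light. If one of $B,B^c$ is constructible, then the other is not, and only the former lies in $\T$. If neither is, only the marked one lies in $\T$. This is (T2).

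Finally, suppose that the three balls of a transverse double bubble lie in $\T$. Their interiors are disjoint, so two of them are unmarked, and thus constructible. Their merge is light, being the complement of the third ball. So it is constructible and lies in $\T$, contradicting (T2).
\end{proof}

Theorem~\ref{T:dual} follows from Proposition~\ref{P:crit} and the next two propositions.

\subparagraph*{From sweeps to constructions.} We first turn a sweep into finitely many merges.

\begin{proposition}\label{P:obs}
If a link $G$ has a sphere decomposition $f:\Sp^3\to T$ of width less than $k$, then there are two complementary constructible balls.
\end{proposition}

\begin{proof}
Some fiber crosses $G$ transversely, so $k>2$. Triangulate $\Sp^3$ and subdivide $T$ so that $f$ is simplicial, $G$ is a subcomplex, and each sphere contained in the fiber of a vertex is a full subcomplex. For a set $U$ of vertices of $\Sp^3$, let $N(U)$ be the union of their dual $3$-cells. It is a regular neighborhood of the subcomplex spanned by $U$. Its boundary crosses $G$ transversely, once on each segment of $G$ with exactly one end in $U$. A single cell avoids $G$ or meets it in a cone on two points, so it is constructible. We need two facts.

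\begin{enumerate}[label=(\alph*)]
\item \emph{Let $B$ be a ball bounded by a full subcomplex. If $U$ consists of all interior vertices of $B$ and some boundary vertices, then $N(U)$ is a ball.} Indeed, the other vertices of $B$ span a subcomplex of $\partial B$. Its complement in $B$ is contractible, and deformation retracts onto the subcomplex spanned by $U$. So $N(U)$ is a contractible compact $3$-manifold, its boundary is a sphere, and Alexander's theorem applies.
\item \emph{If $U\cap U'=\varnothing$ and $N(U)$, $N(U')$, $N(U\cup U')$ are balls, then the third is the merge of the first two.} Indeed, the surface $N(U)\cap N(U')$ is acyclic by Mayer--Vietoris, so it is a disk. Its boundary lies in the dual $1$-skeleton, which avoids $G$.
\end{enumerate}

Root $T$ at a leaf. For any other vertex $t$, let $B_t$ be the preimage of the subtree rooted at $t$, and $U_t$ its set of vertices. The weight of $\partial N(U_t)$ equals that of a fiber over the interior of the edge above $t$, so it is less than $k$. We show by induction that $N(U_t)$ is constructible. If $t$ is a leaf, it is a single cell.

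If $t$ has one child $s$, then $B_t$ is a ball whose set of interior vertices is $U_s$. Add the vertices of $\partial B_t=f^{-1}(t)$ to $U_s$ one at a time. By (a) and (b), each step is a merge with a cell. No segment of $G$ joins two of these vertices, so each changes the weight by an amount independent of the order. Add first those that lower it. The weight then never exceeds the larger of its initial and final values, so all the balls are light.

If $t$ has two children $s,s'$, then $B_t$ is the merge of two balls $B,B'$ whose sets of interior vertices are $U_s,U_{s'}$. One at a time, add the vertices of $\partial B$ to $U_s$, and those of $\partial B'\sm\partial B$ to $U_{s'}$. No weight changes, because $G$ crosses both spheres transversely. By (a) and (b), we obtain two constructible balls whose merge is $N(U_t)$.

When $t$ is the child of the root, $N(U_t)^c$ is a single cell, and we are done.
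\end{proof}

\subparagraph*{From constructions to sweeps.} In the other direction, it suffices to insert collars.

\begin{proposition}\label{P:tight}
If a link $G$ has two complementary constructible balls, then $sw(G)<k$.
\end{proposition}

\begin{proof}
A \textbf{sweep} of a ball $B$ is a map on $B$ as in Definition~\ref{D:sd}, of width less than $k$, except that one leaf has fiber $\partial B$. Its existence depends only on the homeomorphism type of $(B,B\cap G)$. Sweeps of two complementary light balls glue to a sphere decomposition, so it suffices to sweep every constructible ball.

A $G$-trivial ball avoids $G$ or, by Lemma~\ref{L:core}, meets it in one arc. The complement of this arc has cyclic fundamental group, so the arc is unknotted~\cite[Chapter~4]{Ro}. We may thus take $B=[-1,1]^3$, with $B\cap G$ empty or made of straight legs from $(\frac12,0,0)$ to points of $\partial B$ near $(1,0,0)$. The concentric cubes form a sweep of width $w(\partial B)$.

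Now let $B$ be the merge of constructible balls $B_1,B_2$. Remove from $B$ a boundary collar in which $G$ is a product. What remains is a copy of $(B,B\cap G)$, so a double bubble cuts it into copies of $B_1$ and $B_2$. Remove such a collar from each of these too, and sweep the two remaining balls by induction. Sending the double bubble to a new vertex and the three collars to its three edges completes the sweep.
\end{proof}

\section{From representativity to bubble tangles}\label{S:rep}

In this section we prove Theorem~\ref{T:rep}. Let $G\subset\Sigma$ and $r=\crep(G,\Sigma)$. We call a ball $B$ \textbf{$\Sigma$-planar} if $\partial B$ is transverse to $\Sigma$ and $B\cap\Sigma$ is planar. The main step is that merges preserve this property.

\begin{proposition}\label{P:merge}
Let $B_1,B_2$ be two balls of a double bubble that is transverse to $G$ and in general position with $\Sigma$. If they are $\Sigma$-planar and $w(\partial B_1)+w(\partial B_2)<2r$, then $B_1\cup B_2$ is $\Sigma$-planar.
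\end{proposition}

Representativity enters only through the following lemma.

\begin{lem}\label{L:sep}
If a sphere $S$ is transverse to $\Sigma$ and $w(S)<2r$, then every circle of $S\cap\Sigma$ separates $\Sigma$.
\end{lem}

\begin{proof}
Together, the circles bound the part of $\Sigma$ on one side of $S$, so their sum in $H_1(\Sigma;\mathbb Z/2)$ is zero. If one of them is non-separating, then so is another, and there are at least two essential circles. Hence two distinct essential circles $\alpha,\alpha'$ bound disks of $S$ whose interiors contain no essential circle.

Let $\Delta$ be the disk bounded by $\alpha$. As long as its interior meets $\Sigma$, choose among the circles of intersection one that bounds an innermost disk $\delta$ of $\Sigma$. The essential curve $\alpha$ cannot lie in $\delta$, so $\delta\cap\Delta=\partial\delta$. Replace the subdisk of $\Delta$ bounded by $\partial\delta$ with $\delta$, and push it off $\Sigma$. This lowers the number of circles. Therefore $\alpha$ is compressible, and likewise $\alpha'$. We get $w(S)\ge w(\alpha)+w(\alpha')\ge2r$, a contradiction.
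\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:merge}]
Let $B=B_1\cup B_2$ and $D=B_1\cap B_2$. Take a thin product neighborhood $D\times[-1,1]$ of the disk $D$ in $B$, in which $\Sigma$ and $G$ are products. Removing it leaves slightly smaller copies $B_1',B_2'$ of $B_1,B_2$. The surface $A_0=(B_1'\cup B_2')\cap\Sigma$ is planar. We recover $B\cap\Sigma$ from it by attaching $c\times[-1,1]$ for each component $c$ of $D\cap\Sigma$, arc or circle.

Order these curves as follows. Start from a point of $D\sm\Sigma$. Repeatedly draw a path in $D$ from what has been collected so far until it first hits a new curve, and collect the path and that curve. Let $c_j$ be the $j$th curve, and $E_j\subset D$ a thin regular neighborhood of what has been collected after $j$ steps. Then $E_j$ is connected and $E_j\cap\Sigma=c_1\cup\dots\cup c_j$. Set
\[
M_j=B_1'\cup(E_j\times[-1,1])\cup B_2',\qquad A_j=M_j\cap\Sigma .
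\]
The complement of a connected subsurface in a sphere consists of disks. So each component of $\partial M_j$ is a sphere, made of a disk of $\partial B_1'$, a disk of $\partial B_2'$ and an annulus of $\partial E_j\times[-1,1]$. These spheres are transverse to $\Sigma$. The annuli avoid $G$, since $\partial E_j$ meets $\Sigma$ only in $\partial D$. Hence
\[
w(\partial M_j)\le w(\partial B_1)+w(\partial B_2)<2r,
\]
and by Lemma~\ref{L:sep} every boundary circle of $A_j$ separates $\Sigma$.

Suppose that $A_j$ is planar. The surface $A_{j+1}$ is obtained by attaching $c\times[-1,1]$, where $c=c_{j+1}$. Let $\gamma$ and $\gamma'$ be the boundary circles of $A_j$ containing $c\times\{-1\}$ and $c\times\{1\}$.
\begin{itemize}[nosep]
\item If they lie on different components, we join two planar surfaces along one arc or circle, and the result is planar.
\item If $\gamma=\gamma'$, then $c$ is an arc. The band is untwisted since $\Sigma$ is orientable, so it splits $\gamma$ in two, and the result is planar.
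\item Otherwise, pick $x$ in the interior of $c$ and join the ends of $\{x\}\times[-1,1]$ through the interior of $A_j$. This loop crosses $\gamma$ exactly once, which is impossible since $\gamma$ separates $\Sigma$.
\end{itemize}
By induction all the $A_j$ are planar, and the last one is $B\cap\Sigma$.
\end{proof}

The same proposition takes care of trivial balls, by cutting them into small pieces as in Pardon's argument with boxes~\cite{P}.

\begin{lem}\label{L:triv}
A $G$-trivial ball $B$ with $\partial B$ transverse to $\Sigma$ and $w(\partial B)<r$ is $\Sigma$-planar.
\end{lem}

\begin{proof}
All the cuts below avoid $G$, and we take them in general position with $\Sigma$.

If $B$ avoids $G$, identify it with a cube, and cut it into a grid of boxes so small that each meets $\Sigma$ within a disk of $\Sigma$. The boxes are $\Sigma$-planar. Merge them into rows, the rows into layers, and the layers into $B$. All weights are zero, so Proposition~\ref{P:merge} applies each time.

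Otherwise, by Lemma~\ref{L:core}, $B\cap G$ has a disk neighborhood in $\Sigma$, and some core $\overline{B\sm(F_0\times[0,t])}$ meets $\Sigma$ within that disk. This core is $\Sigma$-planar. Cut $F_0$ along disjoint arcs into embedded disks $F_1,\dots,F_n$. The balls $F_i\times[0,t]$ avoid $G$, so they are $\Sigma$-planar by the first case. Add them to the core in turn. Each meets the current ball in a disk, namely $F_i\times\{t\}$ with some of the side walls, and the weight remains $w(\partial B)$. Proposition~\ref{P:merge} again applies each time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rep}]
Let $k\le r$. If there is no bubble tangle of order $k$, Proposition~\ref{P:crit} gives constructible balls $B$ and $B^c$. Their constructions involve finitely many spheres. Near $G$, the union of these spheres is a surface transverse to $G$, because the circles of the double bubbles avoid $G$. We can thus put $\Sigma$ in general position with this union by an ambient isotopy fixing $G$, which does not change $r$.

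Every ball in the two constructions has boundary of weight less than $r$. By Lemma~\ref{L:triv}, Proposition~\ref{P:merge} and induction, all of them are $\Sigma$-planar. So $\partial B$ cuts $\Sigma$ into planar pieces, along circles that are separating by Lemma~\ref{L:sep}. Genus is additive under cutting along separating circles, so $\Sigma$ is a sphere, a contradiction.

Finally, if $k\le\crep(G)$, then $k\le\crep(G,\Sigma)$ for some $\Sigma$, since these numbers are integers.
\end{proof}

\begin{remark}
A sphere transverse to $\Sigma$ and of weight less than $r$ contains no essential circle of $\Sigma$, by the proof of Lemma~\ref{L:sep}. It therefore has exactly one $\Sigma$-planar side, which is the side chosen by the compression bubble tangle of~\cite{LM}. So Proposition~\ref{P:merge} also proves (T3) for that choice, up to order $r$, for double bubbles in general position with $\Sigma$.
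\end{remark}

\section{Examples}\label{S:ex}

We begin with torus knots.

\begin{proof}[Proof of Corollary~\ref{C:torus}]
The knot $T_{p,q}$ lies on a torus bounding a solid torus on each side. A compressible curve is a meridian of one of them, so its algebraic intersection number with the knot is $\pm p$ or $\pm q$. The compression-representativity is thus at least $\min(p,q)$, and Theorems~\ref{T:rep} and~\ref{T:dual} apply.
\end{proof}

By~\cite[Proposition~2.2]{LM}, spherewidth is at most twice the treewidth of any diagram. The lower bound of that paper on the treewidth of diagrams of $T_{p,q}$ therefore rises from $\frac13\min(p,q)$ to $\frac12\min(p,q)$.

Our second example explains why Theorem~\ref{T:dual} is stated for links. Every spatial graph has finite spherewidth, as a generic sweep by concentric spheres shows. On the other hand, the following applies to any embedding of a theta graph or of $K_4$.

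\begin{proposition}\label{P:theta}
If $\chi(G)<0$, then $G$ has bubble tangles of every order.
\end{proposition}

\begin{proof}
We claim that for a constructible ball $B$, the components of $\partial B\cap G$ are contractible and $\chi(B\cap G)\ge w(\partial B)/2$. For $G$-trivial balls this follows from Lemma~\ref{L:core} and the paragraph before it. Suppose that $B$ is the merge of $B_1,B_2$ along a disk $D$. As $\partial D$ avoids $G$, each component of $\partial B\cap G$ or of $D\cap G$ is a component of some $\partial B_i\cap G$. Hence
\[
\chi(B\cap G)=\chi(B_1\cap G)+\chi(B_2\cap G)-w(D),\qquad
w(\partial B)=w(\partial B_1)+w(\partial B_2)-2w(D),
\]
and the claim follows by induction. If $B$ and $B^c$ were both constructible, we would get $\chi(G)=\chi(B\cap G)+\chi(B^c\cap G)-w(\partial B)\ge0$. We conclude by Proposition~\ref{P:crit}.
\end{proof}

The case missing from the proof of~\cite[Lemma~3.3]{LM} is that of a sphere passing the point where an edge leaves its vertex. The defect is that merges of $G$-trivial balls can never assemble two cycles in one component. Here is one way to remove it.

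\begin{remark}\label{R:graphs}
Let $G$ have unthickened vertices, none of them isolated, and maximum degree $d\ge2$. Call a ball $B$ with transverse boundary $G$-trivial if it avoids $G$ or if $(B,B\cap G)$ is a cone on its boundary pair. With these definitions, Theorem~\ref{T:rep} holds, and so does Theorem~\ref{T:dual} for all $k>d$, by the same proofs. Indeed, Proposition~\ref{P:crit} uses nothing about trivial balls. In Proposition~\ref{P:obs} the dual cells are cones on at most $d$ points, and the cube in Proposition~\ref{P:tight} accommodates any number of legs. Lemmas~\ref{L:core} and~\ref{L:triv} use only that $B\sm G$ is a product $F\times[0,1)$.
\end{remark}

\end{document}
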